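\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ppbar}{{\overline{\mathfrak{p}}}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\qqbar}{{\overline{\mathfrak{q}}}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
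\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\ShaBK}{\Sha_{\mathrm{BK}}(K,W)}

\begin{document}

\title[Jordan blocks and the BDP $p$-adic $L$-function]{Jordan blocks and the leading coefficient of the algebraic Bertolini--Darmon--Prasanna $p$-adic $L$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an elliptic curve $E/\Q$, an odd prime $p$ where it has good reduction, and an imaginary quadratic field $K$ in which $p$ and all the bad primes split. Castella, Hsu, Kundu, Lee and Liu expressed the leading coefficient of the algebraic Bertolini--Darmon--Prasanna $p$-adic $L$-function in terms of Howard's derived $p$-adic heights, and bounded its order of vanishing. We give a short proof of their theorem, with the same hypotheses and the same regulator. In a Jordan basis for the action of $\gamma-1$ on the Iwasawa module, every derived height has the identity matrix. The formula then follows from the snake lemma and a single Poitou--Tate sequence. Ordinary and supersingular primes are treated together throughout.
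\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The BDP $p$-adic $L$-function and its algebraic analogue}

Fix an elliptic curve $E/\Q$, with conductor $N$, and an odd prime $p\nmid N$. Throughout, $K$ is an imaginary quadratic field such that
\begin{equation}\label{eq:Heeg}
\textrm{all primes $\ell\mid N$ are split in $K$,}\tag{Heeg}
\end{equation}
\begin{equation}\label{eq:spl}
p\mathcal{O}_K=\pp\ppbar\quad\textrm{with $\pp\neq\ppbar$.}\tag{spl}
\end{equation}
Write $K_\infty=\bigcup_nK_n$ for its anticyclotomic $\Z_p$-extension, choose a topological generator $\gamma$ of $\Gamma=\Gal(K_\infty/K)$, and set
\[
t=\gamma-1,\qquad\Lambda=\Z_p[[\Gamma]]=\Z_p[[t]],\qquad J=t\Lambda,\qquad T=T_p(E),\qquad W=E[p^\infty].
\]

The work of Bertolini, Darmon and Prasanna \cite{BDP} attaches to these data a $p$-adic $L$-function $L_\pp^{\rm BDP}$. Its algebraic counterpart is a characteristic power series $F_\ppbar^{\rm BDP}\in\Lambda$ of
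\[
X_\ppbar=\Sel_\ppbar(K_\infty,W)^\vee,
\]
the Pontryagin dual of the Selmer group that is strict above $\ppbar$ and relaxed above $\pp$. The Iwasawa--Greenberg Main Conjecture predicts that the two agree up to a unit. This paper gives a simpler proof of the main theorem of Castella--Hsu--Kundu--Lee--Liu \cite{CHKLL}, which is a formula of Birch--Swinnerton-Dyer type for $F_\ppbar^{\rm BDP}$.

\subsection{The terms of the $p$-adic BSD formula}

Let $\check S=\varprojlim_k\Sel_{p^k}(E/K)$ be the compact Selmer group. Denote its $\Z_p$-rank by $r$, and the ranks of its two eigenspaces under complex conjugation $\tau$ by $r^\pm$. As in \cite{CHKLL}, we assume that
\begin{equation}\label{eq:h0}
E(K)[p]=0,\tag{h0}
\end{equation}
\begin{equation}\label{eq:h1}
\res_\qq:\check S\rightarrow E(K_\qq)\widehat\otimes\Z_p\quad\textrm{has infinite image for $\qq=\pp,\ppbar$.}\tag{h1}
\end{equation}
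Then $\check S$ is free, and the classes with torsion image under $\res_\qq$ form a direct summand $\Sel_\qq(K,T)$ of rank $r-1$. Choose $s_\pp$ with $\check S=\Sel_\pp(K,T)\oplus\Z_ps_\pp$. Let $\log_\pp$ be $\res_\pp$ followed by the logarithm attached to a N\'eron differential.

Howard's construction \cite{How}, recalled in Section~\ref{sec:ht}, provides filtrations and pairings
\[
\Sel_\qq(K,T)\supset\fS_\qq^{(1)}\supset\fS_\qq^{(2)}\supset\cdots,\qquad h_\pp^{(i)}:\fS_\pp^{(i)}\times\fS_\ppbar^{(i)}\rightarrow\Z_p.
\]
(In \cite{CHKLL} these modules are written $\underleftarrow{\fS}_\qq^{(i)}$.) The derived regulator $\Reg_{\pp,{\rm der}}$ is the product of the discriminants of the pairings $t^ih_\pp^{(i)}$; see Definition~\ref{def:reg}. Finally, put $a_p(E)=p+1-\#E(\mathbf{F}_p)$, let $c_\ell$ be the Tamagawa number of $E$ at $\ell$, and let $\ShaBK$ be $\Sel_{p^\infty}(E/K)$ modulo its maximal divisible subgroup.

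\subsection{Main result}

We prove the following statement, which is \cite[Thm.~1.5, Thm.~5.1]{CHKLL}.

\begin{thm}\label{thm:main}
Assume \eqref{eq:Heeg}, \eqref{eq:spl}, \eqref{eq:h0} and \eqref{eq:h1}. Then $X_\ppbar$ is a torsion $\Lambda$-module. Let $\varrho_{\rm alg}$ be the order of vanishing of $F_\ppbar^{\rm BDP}$ at $t=0$.
\begin{itemize}
\item[(i)] {\rm (Leading Coefficient Formula)} The image of $F_\ppbar^{\rm BDP}$ in $J^{\varrho_{\rm alg}}/J^{\varrho_{\rm alg}+1}$ is a $p$-adic unit times
\[
\biggl(\frac{1-a_p(E)+p}{p}\biggr)^2\cdot\log_\pp(s_\pp)^2\cdot\Reg_{\pp,{\rm der}}\cdot\#\ShaBK\cdot\prod_{\ell\mid N}c_\ell^2.
\]
\item[(ii)] {\rm (Order of Vanishing)} We have
\[
\varrho_{\rm alg}\geq 2(\max\{r^+,r^-\}-1).
\]
The two sides are equal exactly when $\fS_\pp^{(2)}$ has rank $|r^+-r^-|-1$ and $\fS_\pp^{(i)}=0$ for all $i\geq3$.
\end{itemize}
\end{thm}

The paper \cite{CHKLL} also establishes cases of the Main Conjecture at supersingular primes. That result is independent of Theorem~\ref{thm:main}, and we do not discuss it.

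\subsection{Relation to prior work}

For non-degenerate heights, leading coefficient formulas of this kind go back to Schneider and Perrin-Riou; see \cite{PR}. Derived heights were introduced by Bertolini and Darmon \cite{BD}. Using them, Agboola and Castella \cite{AC} proved a version of Theorem~\ref{thm:main} for ordinary, non-anomalous $p$ prime to the $c_\ell$, assuming that $\Sha(E/K)[p^\infty]$ is finite.

Sano \cite{Sano} removed the conditions on $a_p(E)$ and the $c_\ell$ in the ordinary case. His proof extends Nekov\'a\v r's descent formalism \cite[\S11.6]{Nek06}. It uses Selmer complexes, the determinant functor and the Bockstein spectral sequence, and his regulator is defined by that spectral sequence. Identifying such a regulator with one defined by classical derived heights is a separate problem. Macias Castillo and Sano \cite{MS} recently compared the first $p-1$ pairings of Nekov\'a\v r with those of \cite{BD}, for ordinary $p$.

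The only earlier proof we know of the full statement is the one in \cite{CHKLL}. It uses two control theorems with bounded error, Greenberg's theorem on finite submodules \cite{Gre16}, and an adaptation of Howard's structure theorem \cite[Cor.~4.3]{How}. The regulator is then extracted by a recursion that keeps track of the torsion in each graded piece of the filtration. Three Poitou--Tate sequences account for the other factors. That $X_\ppbar$ is torsion is deduced there from $\Lambda$-adic Kolyvagin systems and explicit reciprocity laws, in three cases according to the reduction at $p$.

Several ingredients below are taken from these works. The two sides of Proposition~\ref{prop:jordan}(iii) already appear in Steps 1 and 2 of \cite[\S6]{CHKLL}, and Lemma~\ref{lem:conditions}(ii) is \cite[Prop.~6.6]{CHKLL}; we prove both afresh. The local factors are computed as in \cite{Gre99,JSW,CHKLL}, and Lemma~\ref{lem:recip} is a form of the reciprocity argument of \cite[\S2.3]{Ski}. The closest antecedent of our Jordan basis is the diagonalisation of a Selmer complex over the localisation $\Lambda_J$ in \cite[\S2.3]{Sano}. The use of Heegner points over the layers $K_n$ to bound $\Lambda$-ranks goes back to Mazur and Bertolini \cite{Ber}. The isotropy of the eigenspaces of $\tau$, which underlies part (ii), is the observation that motivated \cite{BD}.

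\subsection{Method of proof}

Write $X=X_\ppbar$. All the derived heights are restrictions of one pairing over $K_\infty$, and we work with that pairing directly. It identifies $\fS_\pp^{(1)}$ with $X^\Gamma$, while $\Sel_\ppbar(K,T)$ is the $\Z_p$-dual of $X_\Gamma$. Under these identifications,
\[
h_\pp^{(i)}(t^{i-1}z,y)=\langle z,y\rangle\qquad\textrm{for $z\in X[t^i]$.}
\]
Now put $t$ in Jordan form on $X[t^\infty]\otimes\Q_p$. The last vectors of the Jordan chains give a basis of $X^\Gamma\otimes\Q_p$, and the first vectors give a basis of $X_\Gamma\otimes\Q_p$. In these bases every derived height has the identity matrix. So the regulator is a quotient of two lattice indices, and the snake lemma expresses the leading coefficient through the same two lattices. What remains is computed by one Poitou--Tate sequence.

Apart from standard Galois cohomology and Iwasawa algebra, we quote three results. One is Howard's theorem constructing the pairing, which is needed to state Theorem~\ref{thm:main}. The other two are theorems of Cornut and Nekov\'a\v r on Heegner points. They serve only to show that $X$ is torsion, and we apply them at a single character of finite order. No result of \cite{CHKLL} is assumed.

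\subsection{Outline of the paper}

Section~\ref{sec:Sel} defines the Selmer groups and shows that $X$ is torsion. Section~\ref{sec:ht} recalls the heights and the regulator. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Selmer groups}\label{sec:Sel}

The hypotheses of Theorem~\ref{thm:main} are in force from now on, and $\qq$ denotes either of $\pp,\ppbar$. We write $\sim_p$ for equality up to a $p$-adic unit. The subscripts $/\tor$ and $/\dv$ denote the quotients by the torsion subgroup and by the maximal divisible subgroup. Let $\iota$ be the involution $\gamma\mapsto\gamma^{-1}$ of $\Lambda$. We let $\Lambda$ act on duals by $(\lambda f)(y)=f(\lambda^\iota y)$. The other convention replaces $F_\ppbar^{\rm BDP}$ by its image under $\iota$, which changes the leading term at most by a sign.

Let $\Sigma$ be the set of places of $K$ dividing $Np\infty$, let $\Sigma_f$ be its subset of finite places, and let $G_{F,\Sigma}$ be the Galois group of the maximal extension of $F\supset K$ unramified outside $\Sigma$. By class field theory, $\pp$ and $\ppbar$ ramify in $K_\infty$, and each $w\in\Sigma_f$, being split over $\Q$, is finitely decomposed in $K_\infty$. Since $\Gamma$ is pro-$p$, \eqref{eq:h0} gives $E(K_\infty)[p]=0$. In particular $\rH^1(G_{K_n,\Sigma},T)$ is torsion-free, and it is the Tate module of $\rH^1(G_{K_n,\Sigma},W)$.

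Put $V=T\otimes\Q_p$. At a place $v\nmid p$ of $K_n$ the first cohomology groups of $T$ and $W$ are finite, and that of $V$ is zero. Let $\rH^1(K_{n,\qq},V)=\bigoplus_{v\mid\qq}\rH^1(K_{n,v},V)$. The Kummer image $\rH^1_f(K_{n,\qq},V)$ in this space is its own annihilator under the local Tate pairing. The global classes lying in it for both $\qq$ form the space $\rH^1_f(K_n,V)$, and $\check S=\rH^1(G_{K,\Sigma},T)\cap\rH^1_f(K,V)$.

\begin{defn}
Set
\[
\Sel_\qq(K_n,V)=\ker\bigl\{\res_\qq:\rH^1(G_{K_n,\Sigma},V)\rightarrow\rH^1(K_{n,\qq},V)\bigr\},
\]
and let $\Sel_\qq(K_n,T)$ be its intersection with $\rH^1(G_{K_n,\Sigma},T)$. Let $\Sel_\qq(K_n,W)\subset\rH^1(G_{K_n,\Sigma},W)$ consist of the classes that lie in $\rH^1(K_{n,v},W)_\dv$ at each $v\mid\qqbar$ and vanish at the other places above $\Sigma_f$. Put
\[
Y_\qq=\Sel_\qq(K_\infty,W)=\varinjlim_n\Sel_\qq(K_n,W),\qquad X_\qq=Y_\qq^\vee.
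\]
\end{defn}

For a place $v$ of $K_n$ above $\Sigma_f$ and a place $\eta\mid v$ of $K_\infty$, put
\[
B_\eta=E(K_{\infty,\eta})[p^\infty],\qquad C_v=\ker\bigl\{\rH^1(K_{n,v},W)\rightarrow\rH^1(K_{\infty,\eta},W)\bigr\}.
\]
We also put $\nu=\#E(\Q_p)[p^\infty]$.

\begin{lem}\label{lem:local}
The group $B_\eta$ is finite for $\eta\mid p$, and $C_v$ is always finite. For $n=0$ we have $\#C_v=\nu$ if $v\mid p$, and $\#C_v\sim_pc_\ell$ if $v\mid\ell\mid N$.
\end{lem}

\begin{proof}
Let $v\mid p$. A non-zero $p$-torsion point of the formal group of $E/\Z_p$ has valuation $1/(p^h-1)$, where $h$ is the height. Since $p^h-1$ is even and the ramification indices in $K_{\infty,\eta}/\Q_p$ are odd, $B_\eta$ injects into the group of points over the residue field. That field is finite, because the inertia group is open in $\Gamma$. So $B_\eta$ is finite, and $C_v=\rH^1(K_{\infty,\eta}/K_{n,v},B_\eta)$ has the same order as the group of invariants $E(K_{n,v})[p^\infty]$.

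For $v\nmid p$ the whole of $\rH^1(K_{n,v},W)$ is finite. The field $K_{\infty,\eta}$ is the unramified $\Z_p$-extension of $K_{n,v}$, so $C_v=\rH^1_{\rm unr}(K_{n,v},W)$. The order of this group is the $p$-part of the Tamagawa number \cite[\S3]{Gre99}.
\end{proof}

\begin{lem}\label{lem:descent}
\begin{itemize}
\item[(i)] $Y_\qq$ is the group of classes in $\rH^1(G_{K_\infty,\Sigma},W)$ that vanish at all places above $\Sigma_f\setminus\{\qqbar\}$.
\item[(ii)] Restriction identifies $Y_\qq[\gamma^{p^n}-1]$ with the group of classes in $\rH^1(G_{K_n,\Sigma},W)$ that lie in $C_v$ at all places $v$ above $\Sigma_f\setminus\{\qqbar\}$.
\item[(iii)] $\Hom_{\Z_p}\bigl(X_\qq/(\gamma^{p^n}-1)X_\qq,\Z_p\bigr)=\Sel_\qq(K_n,T)$.
\end{itemize}
\end{lem}

\begin{proof}
For $v\mid\qqbar$, the dual of $\rH^1(K_{n,v},W)_{/\dv}$ is $\rH^1(K_{n,v},T)_\tor=E(K_{n,v})[p^\infty]$. The inverse limit of these groups under the norm maps is zero, since $B_\eta$ is finite. So the condition above $\qqbar$ disappears over $K_\infty$, which proves (i). Part (ii) follows by inflation--restriction, as $E(K_\infty)[p]=0$.

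The left side of (iii) is the Tate module of the group in (ii). It consists of the $y\in\rH^1(G_{K_n,\Sigma},T)$ such that $y\otimes\Q_p/\Z_p$ restricts into $C_v$ at each $v$ in (ii). As $C_v$ is finite, this holds if and only if $\res_v(y)$ is torsion.
\end{proof}

By (ii) and Nakayama's lemma, $X_\qq$ is finitely generated over $\Lambda$.

Put $\Gamma_n=\Gal(K_n/K)$. The cyclotomic polynomials of $p$-power level are irreducible over $\Q_p$. Hence $\Q[\Gamma_n]$ and $\Q_p[\Gamma_n]$ have the same primitive idempotents, and these are fixed by $\iota$.

\begin{lem}\label{lem:recip}
Let $e\in\Q_p[\Gamma_n]$ be a primitive idempotent such that $\res_\qqbar$ is non-zero on $e\rH^1_f(K_n,V)$. If $x\in e\rH^1(G_{K_n,\Sigma},V)$ satisfies $\res_\qq(x)\in\rH^1_f(K_{n,\qq},V)$, then $x\in\rH^1_f(K_n,V)$.
\end{lem}

\begin{proof}
By the logarithm and the normal basis theorem, $L=\rH^1_f(K_{n,\qqbar},V)$ is isomorphic to $\Q_p[\Gamma_n]$. So $eL$ is a simple module, and $\res_\qqbar$ maps $e\rH^1_f(K_n,V)$ onto it. The local pairings of $x$ with a class in $\rH^1_f(K_n,V)$ vanish away from $\qqbar$, and their sum is zero. Thus $\res_\qqbar(x)$ annihilates $eL$. It also annihilates $(1-e)L$, because $e^\iota=e$. Hence it lies in $L$.
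\end{proof}

Taking $n=0$ and using \eqref{eq:h1}, we get $\Sel_\qq(K,T)\subset\check S$. So $\Sel_\qq(K,T)$ is the module of rank $r-1$ that had this name in the Introduction.

Let $K[p^m]$ be the ring class field of conductor $p^m$. Let $P_m\in E(K[p^m])$ be a Heegner point of conductor $p^m$, formed with a fixed parametrisation $X_0(N)\rightarrow E$.

\begin{thm}[Cornut, Nekov\'a\v r]\label{thm:heegner}
\begin{itemize}
\item[(a)] For some $m$, there is a character $\chi$ of $\Gal(K[p^m]/K)$ that cuts out a subfield of $K_\infty$ and for which $P_m$ has non-zero $\chi$-component in $E(K[p^m])\otimes\mathbf{C}$.
\item[(b)] Let $\chi$ be a character of $\Gal(K[p^m]/K)$ for which $P_m$ has non-zero $\chi$-component, and let $H$ be the field it cuts out. Suppose that $E$ does not have complex multiplication by a subfield of $K[p^m]$. Then the $\chi$-part of $E(H)\otimes\mathbf{C}$ has dimension one, and the $\chi$-part of $\Sha(E/H)\otimes\Z[\chi]$ is finite.
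\end{itemize}
\end{thm}

Part (a) is Mazur's conjecture, proved in \cite{Cor}; see also \cite{CV}. Part (b) is a special case of \cite[Thm.~3.2]{Nek07}. Its hypothesis on complex multiplication always holds here. Indeed, a field of complex multiplication of $E$ ramifies at some prime dividing $N$, whereas $K[p^m]/\Q$ does not.

\begin{prop}\label{prop:torsion}
The $\Lambda$-module $X_\qq$ is torsion.
\end{prop}

\begin{proof}
Take $\chi$ as in Theorem~\ref{thm:heegner}(a). Let $K_n$ be the field it cuts out, and let $e\in\Q[\Gamma_n]$ be the primitive idempotent with $\chi(e)=1$. By part (b),
\[
e\rH^1_f(K_n,V)=e\bigl(E(K_n)\otimes\Q\bigr)\otimes_\Q\Q_p
\]
is a line over the field $e\Q_p[\Gamma_n]\simeq\Q_p(\mu_{p^n})$. It is spanned by a point of infinite order in $E(K_n)$. Such a point has infinite order in every completion, so $\res_\qq$ and $\res_\qqbar$ are both injective on this line. By Lemma~\ref{lem:recip}, the line contains $e\Sel_\qq(K_n,V)$, which is therefore zero. Lemma~\ref{lem:descent}(iii) now gives $X_\qq\otimes_\Lambda e\Q_p[\Gamma_n]=0$. A finitely generated module over a domain is torsion as soon as one of its fibres vanishes.
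\end{proof}

\section{Derived $p$-adic heights and the derived regulator}\label{sec:ht}

The definitions in this section are those of \cite[\S\S1--2]{How}, applied to the Selmer structures of \cite[\S3]{CHKLL}.

\subsection{Selmer groups modulo $p^k$}

Put $S^{(k)}=E[p^k]$. Let $G_{K,\Sigma}$ act on $\Lambda$ by the inverse of the tautological character, and set
\[
S_\Iw^{(k)}=S^{(k)}\otimes_{\Z_p}\Lambda,\qquad S_\cK^{(k)}=S_\Iw^{(k)}[1/t],\qquad S_\infty^{(k)}=S_\cK^{(k)}/S_\Iw^{(k)}.
\]
Howard inverts all the elements of $\Lambda/p^k$ that are non-zero modulo $p$. This gives the same module, since each of them divides a power of $t$.

The choice of $\gamma$ identifies $S_\infty^{(k)}$ with $\varinjlim_n{\rm Ind}_{K_n/K}S^{(k)}$, and the submodule $t^{-1}S_\Iw^{(k)}/S_\Iw^{(k)}$ with $S^{(k)}$ \cite[Lem.~1.5]{How}. By Shapiro's lemma, the cohomology of $S_\infty^{(k)}$ over $K$ is that of $E[p^k]$ over $K_\infty$. The Weil pairing makes $S_\Iw^{(k)}$ and $S_\infty^{(k)}$ Cartier dual. Since $E(K_\infty)[p]=0$, we have
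\begin{equation}\label{eq:t-torsion}
\rH^1(G_{K,\Sigma},S^{(k)})=\rH^1(G_{K,\Sigma},S_\infty^{(k)})[t].
\end{equation}

The Selmer structure $\cF_\qq$ on $S_\cK^{(k)}$ is the zero condition at $\qq$, no condition at $\qqbar$, and the unramified condition elsewhere. Taking images gives local conditions on $S_\infty^{(k)}$, and taking inverse images of those gives local conditions on $S^{(k)}$. All are denoted $\cF_\qq$. Put
\[
Y_{\qq,k}=\rH^1_{\cF_\qq}(K,S_\infty^{(k)})\subset\rH^1(G_{K,\Sigma},S_\infty^{(k)}).
\]
By \eqref{eq:t-torsion}, $Y_{\qq,k}[t]=\rH^1_{\cF_\qq}(K,S^{(k)})$, which is finite. Hence every $Y_{\qq,k}[t^i]$ is finite, and $Y_{\qq,k}^\vee$ is finitely generated over $\Lambda/p^k$.

\begin{lem}\label{lem:conditions}
Let $w\in\Sigma_f$.
\begin{itemize}
\item[(i)] Of the two conditions $\cF_\pp$, $\cF_\ppbar$ in $\rH^1(K_w,S_\cK^{(k)})$, one is zero and the other is the whole group.
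\item[(ii)] The conditions $\cF_\pp$, $\cF_\ppbar$ in $\rH^1(K_w,S^{(k)})$ are exact annihilators of each other.
\item[(iii)] The subgroup $\varinjlim_k\rH^1_{\cF_\qq}(K_w,S_\infty^{(k)})$ of $\bigoplus_{\eta\mid w}\rH^1(K_{\infty,\eta},W)$ is zero for $w\neq\qqbar$, and is the whole group for $w=\qqbar$. In particular, $\varinjlim_kY_{\qq,k}=Y_\qq$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $w\mid p$ this is the definition. For $w\nmid p$, the group $\rH^1(K_{\infty,\eta},E[p^k])$ injects into the cohomology of the inertia group, so it is finite. Hence $\rH^1(K_w,S_\infty^{(k)})$ and its dual $\rH^1(K_w,S_\Iw^{(k)})$ are finite. Then $\rH^1(K_w,S_\cK^{(k)})$ is a finite $\Lambda$-module on which $t$ is invertible, so it is zero.

(ii) By (i), the two conditions are the kernel of $\alpha$ and the kernel of $\delta\alpha$, where
\[
\rH^1(K_w,S^{(k)})\xrightarrow{\ \alpha\ }\rH^1(K_w,S_\infty^{(k)})\xrightarrow{\ \delta\ }\rH^2(K_w,S_\Iw^{(k)}).
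\]
Now $\delta\alpha$ is the connecting map of $0\rightarrow S_\Iw^{(k)}\xrightarrow{t}S_\Iw^{(k)}\rightarrow S^{(k)}\rightarrow0$. Its kernel is thus the image of $\rH^1(K_w,S_\Iw^{(k)})\rightarrow\rH^1(K_w,S^{(k)})$. This last map is the transpose of $\alpha$ under local duality, so its image is the annihilator of $\ker\alpha$.

(iii) For $w\neq\qqbar$ the condition is zero for each $k$. For $w=\qqbar$ it is $\ker\delta$. The limit of the targets of $\delta$ is dual to $\varprojlim_k\bigoplus_{\eta\mid w}B_\eta[p^k]$, which vanishes by Lemma~\ref{lem:local}. The last claim follows from Lemma~\ref{lem:descent}(i).
\end{proof}

\subsection{Howard's pairing}

By Lemma~\ref{lem:conditions}(i), the structures $\cF_\pp$ and $\cF_\ppbar$ on $S_\cK^{(k)}$ are exact orthogonal complements. So the following result applies \cite[Thm.~1.8, Lem.~1.10, Thm.~1.11]{How}.

\begin{thm}[Howard]\label{thm:howard}
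There is a pairing $h_{\qq,k}:Y_{\qq,k}\times Y_{\qqbar,k}\rightarrow p^{-k}\Z/\Z$, depending on $\gamma$, with the following properties.
\begin{itemize}
\item[(a)] $h_{\qq,k}(\lambda x,y)=h_{\qq,k}(x,\lambda^\iota y)$ for $\lambda\in\Lambda$.
\item[(b)] Its left and right kernels are $\bigcap_nt^nY_{\qq,k}$ and $\bigcap_nt^nY_{\qqbar,k}$.
\item[(c)] Replacing $\gamma$ by $\gamma^a$, with $a\in\Z_p^\times$, multiplies it by $a^{-1}$.
\end{itemize}
\end{thm}

We recall the formula that defines it. The Weil pairing $e_k$ extends to a pairing on $S_\cK^{(k)}$ with values in $\mu_{p^k}$, namely
\[
(a\otimes f,\,b\otimes g)\mapsto e_k(a,b)^{\phi(fg^\iota)}.
\]
Here $\phi$ sends $\lambda/(\gamma^{p^n}-1)$ to the coefficient of the identity in the image of $\lambda$ in $(\Z/p^k)[\Gamma_n]$. Given cocycles $x$ and $y$, choose
\begin{itemize}
\item a cochain $\tilde x\in C^1(G_{K,\Sigma},S_\cK^{(k)})$ lifting $x$;
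\item a cochain $\epsilon\in C^2(G_{K,\Sigma},\mu_{p^k})$ with $d\epsilon=d\tilde x\cup y$;
\item for each $w\in\Sigma_f$, a cocycle $\tilde y_w$ lifting $\res_w(y)$, with class in $\rH^1_{\cF_\qqbar}(K_w,S_\cK^{(k)})$.
\end{itemize}
Then, whatever the choices,
\begin{equation}\label{eq:formula}
h_{\qq,k}(x,y)=\sum_{w\in\Sigma_f}{\rm inv}_w\bigl(\res_w(\tilde x)\cup\tilde y_w-\res_w(\epsilon)\bigr).
\end{equation}

\begin{lem}\label{lem:functorial}
\begin{itemize}
\item[(i)] Let $\pi:S^{(k+1)}\rightarrow S^{(k)}$ be multiplication by $p$ and let $\kappa:S^{(k)}\rightarrow S^{(k+1)}$ be the inclusion. Then $h_{\qq,k+1}(x,\kappa y)=h_{\qq,k}(\pi x,y)$ for $x\in Y_{\qq,k+1}$ and $y\in Y_{\qqbar,k}$.
\item[(ii)] If $x,y\in\rH^1(G_{K,\Sigma},S_\infty^{(k)})$ vanish at every $w\in\Sigma_f$, then $h_{\pp,k}(x^\tau,y^\tau)=-h_{\pp,k}(x,y)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The maps $\pi$ and $\kappa$ are adjoint under the Weil pairings. Lift $x$ to $\tilde x$, and complete $\pi\tilde x$ to a set of choices $(\pi\tilde x,\epsilon,\tilde y_w)$ for $(\pi x,y)$. Then $(\tilde x,\epsilon,\kappa\tilde y_w)$ is a set of choices for $(x,\kappa y)$, and it gives the same sum in \eqref{eq:formula}.

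(ii) Conjugation by $\tau$ interchanges $\cF_\pp$ and $\cF_\ppbar$ and inverts $\gamma$. By transport of structure and Theorem~\ref{thm:howard}(c), we get $h_{\ppbar,k}(x^\tau,y^\tau)=-h_{\pp,k}(x,y)$; compare \cite[Rem.~1.12]{How}. The Selmer structure enters \eqref{eq:formula} only through the local lifts of the second argument. For the locally trivial class $y^\tau$ these can be taken to be coboundaries, and coboundaries are allowed for both structures. Hence $h_{\ppbar,k}(x^\tau,y^\tau)=h_{\pp,k}(x^\tau,y^\tau)$.
\end{proof}

\subsection{The derived regulator}

For $i\geq1$, use \eqref{eq:t-torsion} to define
\[
\fS_\qq^{(i)}=\varprojlim_k\,t^{i-1}\bigl(Y_{\qq,k}[t^i]\bigr)\subset\rH^1(G_{K,\Sigma},T).
\]
These modules lie in the Tate module of $Y_\qq[t]$, which is $\Sel_\qq(K,T)$. Complex conjugation maps $\fS_\pp^{(i)}$ onto $\fS_\ppbar^{(i)}$. Given $x=(x_k)\in\fS_\pp^{(i)}$ and $y=(y_k)\in\fS_\ppbar^{(i)}$, write $x_k=t^{i-1}m_k$ with $m_k\in Y_{\pp,k}$. The \emph{$i$-th derived height} $h_\pp^{(i)}(x,y)\in\Z_p$ is determined by
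\begin{equation}\label{eq:derived}
p^{-k}h_\pp^{(i)}(x,y)=h_{\pp,k}(m_k,y_k)\quad\textrm{in $\Q_p/\Z_p$, for all $k$.}
\end{equation}
The right side does not depend on the choice of $m_k$, by Theorem~\ref{thm:howard}(a). It is compatible as $k$ varies, by Lemma~\ref{lem:functorial}(i).

Call a basis of $\Sel_\qq(K,V)$ \emph{adapted} if each $\fS_\qq^{(i)}\otimes\Q_p$ is spanned by a subset of it. The \emph{level} of a basis vector is the largest $i$ for which it lies in $\fS_\qq^{(i)}\otimes\Q_p$.

\begin{defn}[{\cite[Def.~3.14, Rem.~3.15]{CHKLL}}]\label{def:reg}
Choose adapted $\Z_p$-bases of $\Sel_\pp(K,T)$ and $\Sel_\ppbar(K,T)$. Let $R^{(i)}$ be the determinant of $h_\pp^{(i)}$, extended $\Q_p$-linearly, on the basis vectors of level $i$. Let $e_i$ be the rank of $\fS_\pp^{(i)}/\fS_\pp^{(i+1)}$, and put $\sigma=\sum_iie_i$. The \emph{derived regulator} is given, up to a $p$-adic unit, by
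\[
\Reg_\gamma=\prod_{i\geq1}R^{(i)},\qquad\Reg_{\pp,{\rm der}}=\Reg_\gamma\cdot t^\sigma\in(J^\sigma/J^{\sigma+1})\otimes\Q_p.
\]
\end{defn}

The proof of Proposition~\ref{prop:jordan} will show that this makes sense: both filtrations reach zero, and $h_\pp^{(i)}$ induces a non-degenerate pairing between their $i$-th graded pieces over $\Q_p$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Write $X=X_\ppbar$, and let $c\in\Z_p$ be the first non-zero coefficient of $F_\ppbar^{\rm BDP}$. Both halves of the proof involve the number
\[
\Delta=\#(X_\Gamma)_\tor\cdot\bigl[\Sel_\pp(K,T):\fS_\pp^{(1)}\bigr].
\]
Step~1 shows that $\Delta$ is finite and computes it. Step~2 transfers the heights to $X$. Step~3 deduces that $c\sim_p\Reg_\gamma\cdot\Delta$.

\subsection{Step 1: Global duality}

We use Poitou--Tate duality in the following form \cite[Thm.~2.3.4]{MR}. Given submodules $\cA_w\subset\cB_w\subset\rH^1(K_w,T)$ for $w\in\Sigma_f$, with annihilators $\cA_w^\perp\supset\cB_w^\perp$ in $\rH^1(K_w,W)$, there is an exact sequence
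\begin{equation}\label{eq:PT}
0\rightarrow\rH^1_\cA(K,T)\rightarrow\rH^1_\cB(K,T)\rightarrow\bigoplus_w\cB_w/\cA_w\rightarrow\rH^1_{\cA^\perp}(K,W)^\vee\rightarrow\rH^1_{\cB^\perp}(K,W)^\vee\rightarrow0.
\end{equation}

\begin{prop}\label{prop:Delta}
The module $\fS_\pp^{(1)}$ has finite index in $\Sel_\pp(K,T)$, and
\[
\Delta\sim_p\biggl(\frac{1-a_p(E)+p}{p}\biggr)^2\cdot\log_\pp(s_\pp)^2\cdot\#\ShaBK\cdot\prod_{\ell\mid N}c_\ell^2.
\]
\end{prop}

\begin{proof}
Take $\cA_w=\varprojlim_k\rH^1_{\cF_\pp}(K_w,S^{(k)})$, so that $\rH^1_\cA(K,T)=\fS_\pp^{(1)}$. By Lemma~\ref{lem:conditions}(ii), we have $\cA_w^\perp=\varinjlim_k\rH^1_{\cF_\ppbar}(K_w,S^{(k)})$. By part (iii) of that lemma, this is $C_w$ for $w\neq\pp$ and all of $\rH^1(K_\pp,W)$ for $w=\pp$. Thus $\cA_\pp=0$, and Lemma~\ref{lem:descent}(ii) gives $\rH^1_{\cA^\perp}(K,W)^\vee=X_\Gamma$.

Take $\cB_\pp=E(K_\pp)\widehat\otimes\Z_p$, and $\cB_w=\rH^1(K_w,T)$ for $w\neq\pp$. Then $\rH^1_\cB(K,T)=\check S$ by Lemma~\ref{lem:recip}, and $\rH^1_{\cB^\perp}(K,W)$ is the group
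\[
D=\ker\bigl\{\res_\ppbar:\Sel_{p^\infty}(E/K)\rightarrow E(K_\ppbar)\otimes\Q_p/\Z_p\bigr\}.
\]
So \eqref{eq:PT} reads
\begin{equation}\label{eq:five}
0\rightarrow\fS_\pp^{(1)}\rightarrow\check S\rightarrow\cL\rightarrow X_\Gamma\rightarrow D^\vee\rightarrow0,\qquad\cL=\bigl(E(K_\pp)\widehat\otimes\Z_p\bigr)\oplus\bigoplus_{w\neq\pp}C_w^\vee.
\end{equation}
By Lemma~\ref{lem:local} and \eqref{eq:Heeg}, we have $\#\cL_\tor\sim_p\nu^2\prod_{\ell\mid N}c_\ell^2$.

Let $u$ be the index of the image of $\check S$ in $(E(K_\qq)\widehat\otimes\Z_p)_{/\tor}\simeq\Z_p$. By complex conjugation it is the same for both $\qq$. The inverse image of $\cL_\tor$ in $\check S$ is $\Sel_\pp(K,T)$. Hence $I=[\Sel_\pp(K,T):\fS_\pp^{(1)}]$ is finite, and the cokernel of $\check S\rightarrow\cL$ is finite of order $u\cdot\#\cL_\tor/I$. Counting torsion in \eqref{eq:five} gives
\begin{equation}\label{eq:Delta}
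\Delta=u\cdot\#\cL_\tor\cdot\#D_{/\dv}.
\end{equation}

The maximal divisible subgroup of $\Sel_{p^\infty}(E/K)$ is $\check S\otimes\Q_p/\Z_p$. The map defining $D$ is already surjective on this subgroup. Its kernel there is the direct sum of $\Sel_\ppbar(K,T)\otimes\Q_p/\Z_p$ and a cyclic group of order $u$. The quotient of $D$ by this kernel is therefore $\ShaBK$, and $\#D_{/\dv}=u\cdot\#\ShaBK$. Now \eqref{eq:Delta} becomes
\[
\Delta\sim_p(\nu u)^2\cdot\#\ShaBK\cdot\prod_{\ell\mid N}c_\ell^2.
\]

Finally, the logarithm on $E(\Q_p)\widehat\otimes\Z_p$ has kernel of order $\nu$. It maps the kernel of reduction, whose index is the $p$-part of $\#E(\mathbf{F}_p)$, isomorphically onto $p\Z_p$. Its image is thus generated by $p\nu/\#E(\mathbf{F}_p)$. It follows that $\nu u\sim_p\log_\pp(s_\pp)\cdot\#E(\mathbf{F}_p)/p$.
\end{proof}

\subsection{Step 2: The heights in terms of $X$}

By Lemma~\ref{lem:descent}(iii), the rule $z(y\otimes a)=\langle z,y\rangle a$, for $a\in\Q_p/\Z_p$, defines a perfect pairing
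\begin{equation}\label{eq:perfect}
\langle\ ,\ \rangle:(X_\Gamma)_{/\tor}\times\Sel_\ppbar(K,T)\rightarrow\Z_p.
\end{equation}
We use the same notation when the first argument lies in $X$.

\begin{prop}\label{prop:transfer}
There is an isomorphism $\fS_\pp^{(1)}\simeq X^\Gamma$ under which, for every $i\geq1$, the module $\fS_\pp^{(i)}$ corresponds to $t^{i-1}(X[t^i])$ and
\begin{equation}\label{eq:transfer}
h_\pp^{(i)}(t^{i-1}z,y)=\langle z,y\rangle\qquad\textrm{for $z\in X[t^i]$ and $y\in\fS_\ppbar^{(i)}$.}
\end{equation}
\end{prop}

\begin{proof}
Put $M=\bigcup_i\varprojlim_kY_{\pp,k}[t^i]$. Inverse limits are exact on finite groups, so $\fS_\pp^{(i)}=t^{i-1}(M[t^i])$. By Lemma~\ref{lem:conditions}(iii), we have $X=\varprojlim_kY_{\ppbar,k}^\vee$. By Lemma~\ref{lem:functorial}(i), the maps $x\mapsto h_{\pp,k}(x,\cdot)$ combine to a $\Lambda$-linear map
\[
\theta:M\rightarrow X[t^\infty].
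\]
The definition \eqref{eq:derived} says that $h_\pp^{(i)}(t^{i-1}m,y)=\langle\theta(m),y\rangle$ for $m\in M[t^i]$. So it suffices to show that $\theta$ is bijective.

Since $Y_{\qq,k}^\vee$ is finitely generated over $\Lambda/p^k$, the submodules $t^nY_{\qq,k}$ have finite index and stabilise. Their intersection $U_{\qq,k}$ is therefore $t$-divisible and of finite index. By Theorem~\ref{thm:howard}(b), $h_{\pp,k}$ is a perfect pairing between the finite groups $Y_{\pp,k}/U_{\pp,k}$ and $Y_{\ppbar,k}/U_{\ppbar,k}$. An element of $Y_{\ppbar,k}^\vee[t^i]$ vanishes on $U_{\ppbar,k}$, so it equals $h_{\pp,k}(x,\cdot)$ for some $x$ with $t^ix\in U_{\pp,k}$. After changing $x$ by an element of $U_{\pp,k}$, we have $t^ix=0$. Thus $Y_{\pp,k}[t^i]\rightarrow Y_{\ppbar,k}^\vee[t^i]$ is a surjection of finite groups. In the limit, $\theta$ maps $M[t^i]$ onto $X[t^i]$.

Now take $i=1$. The source $M[t]=\fS_\pp^{(1)}$ is free of rank $r-1$, by Proposition~\ref{prop:Delta}. Since $X$ is torsion, the target $X^\Gamma$ has the same rank as $X_\Gamma$, and this is $r-1$ by \eqref{eq:perfect}. So $\theta$ is injective on $M[t]$. Every element of $M$ is killed by a power of $t$, so $\theta$ is injective.
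\end{proof}

\begin{rem}
In particular $X^\Gamma$ is torsion-free, so $X$ has no non-zero finite submodule. In \cite{CHKLL} this fact is an input to the proof.
\end{rem}

\subsection{Step 3: A Jordan basis}

The $\Z_p$-module $X[t^\infty]$ is finitely generated, and $t$ is nilpotent on it. Let $n_1,\dots,n_d$ be the sizes of the Jordan blocks of $t$ on $X[t^\infty]\otimes\Q_p$, and let $z_j$ generate the $j$-th block. After multiplying by a power of $p$, we may assume that $z_j\in X[t^{n_j}]$. Then
\[
Z=\sum_j\Lambda z_j\simeq\bigoplus_j\Lambda/t^{n_j}\Lambda
\]
has finite index in $X[t^\infty]$. The elements $x_j=t^{n_j-1}z_j$ form a $\Z_p$-basis of $Z^\Gamma$, and the images of the $z_j$ form a $\Z_p$-basis of $Z_\Gamma$.

\begin{lem}\label{lem:snake}
The maps $Z^\Gamma\rightarrow X^\Gamma$ and $Z_\Gamma\rightarrow X_\Gamma$ are injective with finite cokernel, and
\[
\varrho_{\rm alg}=\sum_jn_j,\qquad c\sim_p\frac{[X_\Gamma:Z_\Gamma]}{[X^\Gamma:Z^\Gamma]}.
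\]
\end{lem}

\begin{proof}
Let $Q=X/Z$. We may write $F_\ppbar^{\rm BDP}=t^{n_1+\dots+n_d}F_Q$, where $F_Q$ is a characteristic power series of $Q$. The group $Q^\Gamma$ lies in $X[t^\infty]/Z$, so it is finite. By the structure theorem, $F_Q(0)\neq0$ and $Q_\Gamma$ is finite. The usual Euler characteristic formula \cite[Lem.~4.2]{Gre99} gives $c=F_Q(0)\sim_p\#Q_\Gamma/\#Q^\Gamma$. In the exact sequence
\[
0\rightarrow Z^\Gamma\rightarrow X^\Gamma\rightarrow Q^\Gamma\rightarrow Z_\Gamma\rightarrow X_\Gamma\rightarrow Q_\Gamma\rightarrow0,
\]
the map from the finite group $Q^\Gamma$ to the free module $Z_\Gamma$ is zero. The lemma follows.
\end{proof}

\begin{prop}\label{prop:jordan}
\begin{itemize}
\item[(i)] We have $d=r-1$ and $e_i=\#\{j:n_j=i\}$, and $\fS_\pp^{(i)}=0$ for $i>\max_jn_j$. In particular, $\sigma=\varrho_{\rm alg}$.
\item[(ii)] The pairing $h_\pp^{(i)}$ has rank $e_i$.
\item[(iii)] $c\sim_p\Reg_\gamma\cdot\Delta$.
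\end{itemize}
\end{prop}

\begin{proof}
Identify $X^\Gamma$ with $\fS_\pp^{(1)}$ by Proposition~\ref{prop:transfer}. Then $(x_j)$ is a basis of $\Sel_\pp(K,V)$, and $\fS_\pp^{(i)}\otimes\Q_p=t^{i-1}(X[t^i])\otimes\Q_p$ is spanned by the $x_j$ with $n_j\geq i$. This proves (i).

Let $(y_j)$ be the basis of $\Sel_\ppbar(K,V)$ dual to $(z_j)$ under \eqref{eq:perfect}. If $y\in\fS_\ppbar^{(i)}$, then $y\otimes\Q_p/\Z_p\subset t^{i-1}Y_\ppbar$, so $\langle z_j,y\rangle=0$ whenever $n_j<i$. Thus $\fS_\ppbar^{(i)}\otimes\Q_p$ lies in the span of the $y_j$ with $n_j\geq i$. It equals that span, because $\fS_\ppbar^{(i)}$ and $\fS_\pp^{(i)}$ have the same rank. So both bases are adapted, and $x_j$ and $y_j$ have level $n_j$. For $n_j,n_l\geq i$, formula \eqref{eq:transfer} gives
\[
h_\pp^{(i)}(x_j,y_l)=\langle t^{n_j-i}z_j,y_l\rangle=\begin{cases}1&\textrm{if $j=l$ and $n_j=i$,}\\0&\textrm{otherwise.}\end{cases}
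\]
Hence $h_\pp^{(i)}$ factors through the $i$-th graded pieces, where its matrix is the identity. This proves (ii).

Choose adapted $\Z_p$-bases as in Definition~\ref{def:reg}. Let $A$ be the matrix expressing $(x_j)$ in the chosen basis of $\Sel_\pp(K,T)$. Let $A'$ be the matrix expressing the chosen basis of $\Sel_\ppbar(K,T)$ in terms of $(y_j)$; its entries are the pairings of that basis with the $z_j$. When the vectors are ordered by level, both matrices are block triangular. Therefore
\[
\Reg_\gamma\sim_p\frac{\det A'}{\det A}\sim_p\frac{[(X_\Gamma)_{/\tor}:Z_\Gamma]}{[\Sel_\pp(K,T):Z^\Gamma]}=\frac{1}{\Delta}\cdot\frac{[X_\Gamma:Z_\Gamma]}{[X^\Gamma:Z^\Gamma]}.
\]
Part (iii) now follows from Lemma~\ref{lem:snake}.
\end{proof}

\subsection{Leading Coefficient Formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The module $X$ is torsion by Proposition~\ref{prop:torsion}. By Proposition~\ref{prop:jordan}, the leading term of $F_\ppbar^{\rm BDP}$ is
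\[
c\,t^{\varrho_{\rm alg}}\sim_p\Delta\cdot\Reg_\gamma\cdot t^\sigma=\Delta\cdot\Reg_{\pp,{\rm der}}.
\]
Substituting the value of $\Delta$ from Proposition~\ref{prop:Delta} gives the formula.
\end{proof}

\subsection{Order of Vanishing}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Put $a=\max\{r^+,r^-\}$ and $b=\min\{r^+,r^-\}$. Let $L$ be the kernel of $\res_\pp$ on an eigenspace of $\tau$ in $\check S\otimes\Q_p$ of dimension $a$. Then $\dim L\geq a-1$. Since $\tau$ acts on $L$ by a sign, $\res_\ppbar$ also vanishes on $L$. So $L$ lies in both $\Sel_\pp(K,V)$ and $\Sel_\ppbar(K,V)$, with codimension at most $(r-1)-(a-1)=b$ in each.

The space $L$ is spanned by classes in $\rH^1(G_{K,\Sigma},T)$ that vanish at every $w\in\Sigma_f$. For two such classes, Lemma~\ref{lem:functorial}(ii) gives
\[
h_\pp^{(1)}(x,y)=h_\pp^{(1)}(x^\tau,y^\tau)=-h_\pp^{(1)}(x,y).
\]
Thus $h_\pp^{(1)}$ vanishes on $L\times L$. In suitable bases its matrix is then supported on $b$ rows and $b$ columns, so its rank $e_1$ is at most $2b$.

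By Proposition~\ref{prop:jordan}(i), we have $\sum_ie_i=a+b-1$ and $\varrho_{\rm alg}=\sum_iie_i$. Hence
\[
\varrho_{\rm alg}-2(a-1)=(2b-e_1)+\sum_{i\geq3}(i-2)e_i.
\]
Every term on the right is non-negative, which proves the inequality. Equality holds exactly when $e_1=2b$ and $e_i=0$ for all $i\geq3$. The first condition says that the rank $r-1-e_1$ of $\fS_\pp^{(2)}$ equals $a-b-1$. The second says that the torsion-free module $\fS_\pp^{(3)}$ is zero.
\end{proof}

\begin{thebibliography}{CHKLL23}

\bibitem[AC21]{AC}
A.~Agboola and F.~Castella, \emph{On anticyclotomic variants of the $p$-adic Birch and Swinnerton-Dyer conjecture}, J. Th\'eor. Nombres Bordeaux \textbf{33} (2021), 629--658.

\bibitem[BD95]{BD}
M.~Bertolini and H.~Darmon, \emph{Derived $p$-adic heights}, Amer. J. Math. \textbf{117} (1995), 1517--1554.

\bibitem[BDP13]{BDP}
M.~Bertolini, H.~Darmon, and K.~Prasanna, \emph{Generalized Heegner cycles and $p$-adic Rankin $L$-series}, Duke Math. J. \textbf{162} (2013), 1033--1148.

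\bibitem[Ber95]{Ber}
M.~Bertolini, \emph{Selmer groups and Heegner points in anticyclotomic $\Z_p$-extensions}, Compositio Math. \textbf{99} (1995), 153--182.

\bibitem[CHKLL23]{CHKLL}
F.~Castella, C.-Y.~Hsu, D.~Kundu, Y.-S.~Lee, and Z.~Liu, \emph{Derived $p$-adic heights and the leading coefficient of the Bertolini--Darmon--Prasanna $p$-adic $L$-function}, arXiv:2308.10474.

\bibitem[Cor02]{Cor}
C.~Cornut, \emph{Mazur's conjecture on higher Heegner points}, Invent. Math. \textbf{148} (2002), 495--523.

\bibitem[CV07]{CV}
C.~Cornut and V.~Vatsal, \emph{Nontriviality of Rankin--Selberg $L$-functions and CM points}, $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser., vol.~320, Cambridge Univ. Press, 2007, pp.~121--186.

\bibitem[Gre99]{Gre99}
R.~Greenberg, \emph{Iwasawa theory for elliptic curves}, Arithmetic theory of elliptic curves (Cetraro, 1997), Lecture Notes in Math., vol.~1716, Springer, 1999, pp.~51--144.

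\bibitem[Gre16]{Gre16}
R.~Greenberg, \emph{On the structure of Selmer groups}, Elliptic curves, modular forms and Iwasawa theory, Springer Proc. Math. Stat., vol.~188, Springer, 2016, pp.~225--252.

\bibitem[How04]{How}
B.~Howard, \emph{Derived $p$-adic heights and $p$-adic $L$-functions}, Amer. J. Math. \textbf{126} (2004), 1315--1340.

\bibitem[JSW17]{JSW}
D.~Jetchev, C.~Skinner, and X.~Wan, \emph{The Birch and Swinnerton-Dyer formula for elliptic curves of analytic rank one}, Camb. J. Math. \textbf{5} (2017), 369--434.

\bibitem[MCS26]{MS}
D.~Macias Castillo and T.~Sano, \emph{On Selmer complexes, Stark systems and derived $p$-adic heights}, arXiv:2603.23978.

\bibitem[MR04]{MR}
B.~Mazur and K.~Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. \textbf{168} (2004), no.~799.

\bibitem[Nek06]{Nek06}
J.~Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem[Nek07]{Nek07}
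J.~Nekov\'a\v r, \emph{The Euler system method for CM points on Shimura curves}, $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser., vol.~320, Cambridge Univ. Press, 2007, pp.~471--547.

\bibitem[PR92]{PR}
B.~Perrin-Riou, \emph{Th\'eorie d'Iwasawa et hauteurs $p$-adiques}, Invent. Math. \textbf{109} (1992), 137--185.

\bibitem[San23]{Sano}
T.~Sano, \emph{Derived Bockstein regulators and anticyclotomic $p$-adic Birch and Swinnerton-Dyer conjectures}, arXiv:2308.08875.

\bibitem[Ski20]{Ski}
C.~Skinner, \emph{A converse to a theorem of Gross, Zagier, and Kolyvagin}, Ann. of Math. (2) \textbf{191} (2020), 329--354.

\end{thebibliography}
\end{document}
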